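# Scattering matrices at low energies: asymptotics in operator norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** For negative slowly decaying potentials such as $V(x)=-\gamma|x|^{-\mu}+O(|x|^{-\mu-\epsilon})$, $0<\mu<2$, Dereziński and Skibsted proved that the scattering matrix $S(\lambda)$ has a strong limit at $\lambda=0$. For their whole class of potentials we determine the structure of $S(\lambda)$ modulo smoothing operators, uniformly down to and including zero energy. The perturbation need not be radial, and $\epsilon>0$ is arbitrary. In particular, $S(\lambda)$ is a unitary operator built from classical orbits, plus a compact operator that is norm continuous in $\lambda\ge0$. We also compute the singular support of the kernel of $S(0)$ exactly. It can be all of $S^{d-1}\times S^{d-1}$.

## 1. Introduction and results

At a fixed positive energy, the singularities of a two-body scattering matrix are known in detail. For an attractive slowly decaying potential this description does not persist uniformly as $\lambda\searrow0$, because the limits of large angular momentum and of small energy do not commute. This paper gives one formula that covers both limits and the region between them.

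Throughout, $d\ge2$, $\mathbb S=S^{d-1}$ and $H=-\frac12\Delta+V$ with $V=V_1+V_2+V_3$. Here $V_1$ is radial and comparable to $-r^{-\mu}$, $V_2$ is a symbol of order $-\mu-\epsilon_2$, and $V_3$ has compact support. The precise hypotheses are those of [DS] and are listed in Section 2. We write $\Psi^m=\Psi^m_{1,0}(\mathbb S)$, $H^s=H^s(\mathbb S)$ and
$$\Lambda=\big(-\Delta_{\mathbb S}+(d/2-1)^2\big)^{1/2}.$$

### 1.1. Scattering matrices at positive energies

For fixed $\lambda>0$, Yafaev [Ya] represented $S(\lambda)$ by an oscillatory integral when $\mu>\frac12$. Nakamura [Na] did so for all $\mu>0$. On asymptotically conic manifolds, Melrose and Zworski [MZ] showed that the scattering matrix is a Fourier integral operator. Vasy [Va] admitted certain terms of Coulomb order, and Ito and Nakamura [IN] treated general short-range symbols.

### 1.2. Scattering matrices at low energies

Building on the resolvent estimates of [FS], Dereziński and Skibsted [DS] proved the following.

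- $S(\lambda)$ converges strongly to a unitary operator $S(0)$.
- If $V_1=-\gamma r^{-\mu}$, the kernel of $S(0)$ is smooth where $\omega\cdot\omega'\ne\cos\frac{\mu\pi}{2-\mu}$.
- If moreover $V_2$ is radial and $\epsilon_2>1-\frac\mu2$, then $S(0)-e^{ic}e^{-i\frac{\mu\pi}{2-\mu}\Lambda}$ is compact; see also [DS2].

Frank [Fr] computed $S(0)$ exactly for $V=-\gamma r^{-\mu}$. Skibsted [Sk] obtained strong continuity for small perturbations of the same order as $V_1$. For the resolvent there are further low energy results by Sussman [Su] and by Ito and Tagawa [IT].

As far as we know, no asymptotics of $S(\lambda)$ in operator norm was available for this class. Nor was the type of singularity of $S(0)$ known for general perturbations with $\epsilon_2\le1-\frac\mu2$.

### 1.3. Classical orbits of large angular momentum

Fix $\lambda_0>0$ and numbers
$$0<\nu\le\min\Big(2,\frac{2\epsilon_2}{2-\mu}\Big),\qquad 1/\nu\notin\mathbb N,\qquad\delta=\min(1,\nu).$$
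Fix $R_0\ge1$ with $V_3=0$ for $r\ge R_0$, and set
$$g=\sqrt{2\lambda-2V_1},\qquad\rho(r)=\int_{R_0}^rg(r')\,dr'.$$
Our formula involves three classical objects, constructed in Section 3.

The first is twice the WKB phase shift of $V_1$. For large $L$, with $r_Lg(r_L)=L$, it is
$$\Theta_\lambda(L)=\pi L+2\lim_{r\to\infty}\Big(\int_{r_L}^r\sqrt{g^2-L^2/r'^2}\,dr'-\rho(r)\Big).\tag{1.1}$$

The second is a renormalized integral of $V_2$ over half an orbit. For $t\in[0,1]$, let $\phi_t$ be the approximate solution (3.4) of the eikonal equation for $V_1+tV_2$. For $(\omega,\eta)\in T^*\mathbb S$ with $|\eta|$ large, consider the orbit $x(s)$ of energy $\lambda$ in this potential whose direction and angular momentum satisfy
$$\big(\omega(s),\,\eta(s)-d_\omega\phi_t\big)\to(\omega,\eta)\quad\text{as }s\to+\infty.$$
Let $s=0$ be its last turning point, and put
$$b_{t,\lambda}(\omega,\eta)=\lim_{s\to\infty}\Big(\int_0^sV_2(x(s'))\,ds'+(\partial_t\phi_t)(x(s))\Big).\tag{1.2}$$
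We cut off $\Theta_\lambda$ and $b_{t,\lambda}$ smoothly for bounded $L$ and $|\eta|$. They turn out to be symbols of orders $1$ and $1-\nu$, uniformly in $t$ and $\lambda$.

The third is a real function $\varphi_\lambda\in C^\infty(\mathbb S)$. It is the limit as $r\to\infty$ of the phase used in [DS] minus $\phi_1$.

### 1.4. Norm asymptotics of the scattering matrix

Let $B_t$, $0\le t\le1$, be symmetric, weakly continuous in $t$ and bounded in $\Psi^m$ for some $m<1$. We write $\operatorname{Texp}(B)$ for the value at $t=1$ of the unitary solution of
$$\partial_t\mathcal V_t=-iB_t\mathcal V_t,\qquad\mathcal V_0=I.$$
For an operator $A$ on $\mathbb S$, let $A^\sharp$ be the operator with kernel $A(-\omega',-\omega)$. Let $\operatorname{Op}$ denote a Weyl quantization.

**Theorem 1.1.** *Assume Condition 2.1. The following holds uniformly in $\lambda\in[0,\lambda_0]$.*

*(i) There are symmetric operators $B_{t,\lambda}\in\Psi^{1-\nu}$, with $B_{t,\lambda}-\operatorname{Op}(b_{t,\lambda})$ bounded in $\Psi^{-\delta}$, such that*
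$$S(\lambda)-\mathcal U_\lambda\,e^{i\Theta_\lambda(\Lambda)}\,\mathcal U_\lambda^\sharp\ \text{ is bounded in }\Psi^{-\infty},\qquad\mathcal U_\lambda=e^{-i\varphi_\lambda}\operatorname{Texp}(B_{\cdot,\lambda}).$$

*(ii) Let $\mathcal U_{{\rm cl},\lambda}=e^{-i\varphi_\lambda}\operatorname{Texp}(\operatorname{Op}b_{\cdot,\lambda})$. Then*
$$S(\lambda)=\mathcal U_{{\rm cl},\lambda}\,e^{i\Theta_\lambda(\Lambda)}\,\mathcal U_{{\rm cl},\lambda}^\sharp+K(\lambda),$$
*where $K(\lambda)$ is bounded in $\mathcal B(H^s,H^{s+\delta})$ for every $s\in\mathbb R$, and is norm continuous in $\lambda$ on $L^2(\mathbb S)$. In particular $K(\lambda)$ is compact, and $\|K(\lambda)-K(0)\|\to0$ as $\lambda\searrow0$.*

For faster decaying perturbations the formula simplifies.

**Corollary 1.2.** *If $\epsilon_2>1-\frac\mu2$ and $\nu>1$, then*
$$S(\lambda)=e^{-i\varphi_\lambda}e^{i\Theta_\lambda(\Lambda)}(I+Q_\lambda)e^{-i\varphi_\lambda(-\,\cdot)},$$
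*where $Q_\lambda$ is bounded in $\Psi^{1-\nu}$ and norm continuous on $[0,\lambda_0]$.*

For $V_1=-\gamma r^{-\mu}$ and large $L$ one has
$$\Theta_0(L)=\tfrac{4\sqrt{2\gamma}}{2-\mu}R_0^{1-\mu/2}-\tfrac{\mu\pi}{2-\mu}L.$$
So the formula of [DS] for $S(0)$ is the case of Corollary 1.2 with this $V_1$, radial $V_2$ and $\lambda=0$. At $\lambda=0$ this $V_1$ is conformally equivalent to a cone, and that case of the corollary is close to [IN]. The range $\nu<1$ corresponds to long-range potentials on the cone.

The classical term in Theorem 1.1(ii) cannot be frozen at $\lambda=0$:

**Corollary 1.3.** *If $V_1=-\gamma r^{-\mu}$ for $r\ge1$, then $\liminf_{\lambda\searrow0}\|S(\lambda)-S(0)\|\ge\sqrt2$.*

### 1.5. Location of singularities

Let $\mathcal A_\lambda$ be the set of limit points of $\Theta_\lambda'(L)$ as $L\to\infty$. It is a compact interval, consisting of the limiting deflection angles of $V_1$.

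**Theorem 1.4.** *Under Condition 2.1, for every $\lambda\ge0$,*
$$\operatorname{sing\,supp}S(\lambda)(\cdot,\cdot)=\{(\omega,\omega')\mid\omega\cdot\omega'=\cos\theta\text{ for some }\theta\in\mathcal A_\lambda\}.$$

For $\lambda>0$ we have $\mathcal A_\lambda=\{0\}$. For $V_1=-\gamma r^{-\mu}$ we have $\mathcal A_0=\{-\frac{\mu\pi}{2-\mu}\}$, so the inclusion proved in [DS] is an equality. In Example 8.1 the kernel of $S(0)$ is nowhere smooth.

### 1.6. Organization of the paper

Section 2 states the conditions and the results taken from [DS]. In Section 3 we pass to the Jacobi metric of $V_1$; compare [Sk]. This turns all energies $\lambda\in[0,\lambda_0]$ into a bounded family of problems at energy one. Sections 4 and 5 develop scattering theory for an exterior Dirichlet model with potential $V_1+tV_2$.

The main step is in Section 6. We differentiate the model scattering matrix $\mathsf S_t$ in $t$ and use a transport equation, as in Moser's deformation method, to move the perturbation to the incoming and outgoing regions. This gives a closed pseudodifferential evolution equation for $\mathsf S_t$. Section 7 computes its initial value by the Langer–Olver method. Section 8 returns to $H$ and completes the proofs.

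## 2. Conditions

The following collects Conditions 2.1–2.3 of [DS].

**Condition 2.1.** $V=V_1+V_2+V_3$ with real terms, $\mu\in\,]0,2[$, and $\epsilon_1,\tilde\epsilon_1,\epsilon_2>0$.

1. $V_1$ is smooth and negative, and $\partial^\alpha V_1=O(r^{-\mu-|\alpha|})$. For $r\ge1$ it is radial, $V_1\le-\epsilon_1r^{-\mu}$ and $rV_1'\le-(2-\tilde\epsilon_1)V_1$.
2. $V_2$ is smooth and $\partial^\alpha V_2=O(r^{-\mu-\epsilon_2-|\alpha|})$.
3. $V_3$ is compactly supported and $\Delta$-compact. $H$ has the unique continuation property at infinity and no positive eigenvalues.
4. If $V_2\ne0$, then for some $\bar\epsilon_1>\max\big(0,1-\frac{2(\mu+2\epsilon_2)}{2+\mu}\big)$,
$$\limsup_{r\to\infty}\,\max(V_1'/r,\,V_1'')\Big(\int_1^r(-2V_1)^{-1/2}\,dr'\Big)^2<\tfrac14(1-\bar\epsilon_1^2).$$

If $V_1=-\gamma r^{-\mu}$ for $r\ge1$, then (4) holds for every $\epsilon_2>0$. We use (4) and the spectral assumptions in (3) only through the next theorem. Numbers refer to the arXiv version of [DS] of December 2007.

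**Theorem 2.2** (Dereziński–Skibsted).

*(a) (Theorem 7.2.) $S(\lambda)$ is unitary and strongly continuous in $\lambda\ge0$.*

*(b) (Propositions 3.3 and 5.6.) For large $|x|$ there is a smooth solution $\phi^{\rm DS}(x,\lambda)$ of $\frac12|\nabla\phi|^2+V=\lambda$. It is continuous in $\lambda\ge0$ together with its $x$-derivatives. For some $\breve\epsilon>0$, uniformly in $\lambda\in[0,\lambda_0]$,*
$$\partial^\alpha(\nabla\phi^{\rm DS}-g\hat x)=O(g\,r^{-\breve\epsilon-|\alpha|}).$$

*(c) (Theorem 6.6.) The wave matrix $W^+(\lambda)$ satisfies $(H-\lambda)W^+(\lambda)=0$. It is bounded from every $H^{-n}$ to $L^2_{\rm loc}(\mathbb R^d)$, uniformly in $\lambda\in[0,\lambda_0]$.*

*(d) (Theorem 8.2.) For $\tau\in L^2(\mathbb S)$,*
$$W^+(\lambda)\tau=\frac{e^{-i\pi\frac{d-1}4}e^{i\phi^{\rm DS}}\tau(\hat x)+e^{i\pi\frac{d-1}4}e^{-i\phi^{\rm DS}}(S(\lambda)^*\tau)(-\hat x)}{(2\pi g)^{1/2}\,r^{(d-1)/2}}+v.$$
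*Here $\int_{r<R}|v|^2dx$ is $o(R)$ if $\lambda>0$, and $o(R^{1+\mu/2})$ if $\lambda=0$.*

**Conventions.** Membership in a symbol or operator class always means boundedness in that class for $(t,\lambda)\in[0,1]\times[0,\lambda_0]$. We often omit these parameters, and a dot denotes $\partial_t$. Cut-offs, including those in asymptotic sums, are chosen independently of $(t,\lambda)$. Hence the symbols we construct depend continuously on $(t,\lambda)$ in the local $C^\infty$ topology.

Inner products are antilinear in the first entry. We write $\bar A$ for the operator $u\mapsto\overline{A\bar u}$, and $A^T=\bar A^*$.

## 3. Classical orbits

### 3.1. Reduction to energy one

We use $\rho$ as the radial variable, and a prime on a function of $\rho$ denotes $\partial_\rho$. Put $f=rg$. Then $f\partial_\rho=r\partial_r$, and Condition 2.1(1) gives
$$0<c\le f'=1-g^{-2}r\,\partial_rV_1\le C.\tag{3.1}$$

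Let $M=[\rho_0,\infty[\,\times\mathbb S$ with measure $d\rho\,d\omega$, where $\rho_0$ is large and independent of $(t,\lambda)$. Let $\mathcal O^m$ be the class of smooth functions on $M$ with $\partial_\rho^k\partial_\omega^\alpha v=O(\rho^{m-k})$. Since $(r\partial_r)^kg=O(g)$, we have $f\in\mathcal O^1$ and $f\asymp\rho$.

A direct computation gives
$$\big(-\Delta+2V_1+2tV_2-2\lambda\big)\,r^{-\frac{d-1}2}g^{-\frac12}u=r^{-\frac{d-1}2}g^{\frac32}P_tu,$$
where
$$P_t=-\partial_\rho^2+f^{-2}\Lambda^2-1+tq+w,\tag{3.2}$$
$$q=2V_2g^{-2},\qquad w=-\tfrac14f^{-2}-g^{-3/2}\partial_r^2g^{-1/2}\in\mathcal O^{-2}.$$
Since $\nu\le2$ and $g\ge cr^{-\mu/2}$,
$$r^{-\mu-\epsilon_2}g^{-2}f^\nu\le Cr^{\nu(1-\mu/2)-\epsilon_2}\le C.$$
Therefore $q\in\mathcal O^{-\nu}$, uniformly in $\lambda$.

Let $(\sigma,\eta)$ be dual to $(\rho,\omega)$, and put $\zeta=\eta/f$. The classical Hamiltonian is
$$p=\sigma^2+|\zeta|^2-1+tq.$$
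Its orbits in $\{p=0\}$ are the orbits of energy $\lambda$ for $V_1+tV_2$, with the time changed. The integral of $q$ in the new time equals the integral of $V_2$ in the old one. The Hamilton field satisfies
$$H_p\rho=2\sigma,\qquad\rho H_p\sigma=2\frac{\rho f'}f|\zeta|^2+O(\rho^{-\nu}).\tag{3.3}$$

### 3.2. The eikonal equation

Define $\psi_n\in\mathcal O^{1-n\nu}$ by
$$\psi_1'=-\tfrac12q,\qquad\psi_n'=-\tfrac12\sum_{j+k=n}\big(\psi_j'\psi_k'+f^{-2}d_\omega\psi_j\cdot d_\omega\psi_k\big)\quad(n\ge2).$$
We integrate from $\rho=0$ if $n\nu<1$, and from infinity if $n\nu>1$. With $n_0$ the least integer above $1/\nu$, set
$$\phi=\phi_t=\rho+\sum_{n=1}^{n_0}t^n\psi_n.\tag{3.4}$$
Then $p(d\phi)$ is a polynomial in $t$ with coefficients in $\mathcal O^{-1-\nu}$. Differentiating it in $t$, we get
$$p(d\phi)\in\mathcal O^{-1-\nu},\qquad(q+H_p\dot\phi)(d\phi)\in\mathcal O^{-1-\nu}.\tag{3.5}$$

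**Lemma 3.1.** *The limit $\varphi_\lambda=\lim_{\rho\to\infty}(\phi^{\rm DS}-\phi_1)$ exists in $C^\infty(\mathbb S)$, uniformly in $\lambda$, and is continuous in $\lambda$.*

*Proof.* Let $\epsilon'=\min(\breve\epsilon,\nu,\frac12)$. By Theorem 2.2(b) and $\rho\le Cr$, both phases lie in $\rho+\mathcal O^{1-\epsilon'}$. Subtracting their eikonal equations, we find for $v=\phi^{\rm DS}-\phi_1$ that
$$(\phi^{\rm DS}+\phi_1)'\,v'+f^{-2}d_\omega(\phi^{\rm DS}+\phi_1)\cdot d_\omega v\in\mathcal O^{-1-\nu}.$$
So $v\in\mathcal O^m$ with $m\ge0$ implies $v'\in\mathcal O^{m-1-\epsilon'}$. After finitely many integrations we reach $v\in\mathcal O^0$ and $v'\in\mathcal O^{-1-\epsilon'}$. ∎

### 3.3. Radially symmetric potentials

Differentiating (1.1) and substituting $f=L/\cos\alpha$ gives
$$\Theta_\lambda'(L)=\pi-2\int_0^{\pi/2}\frac{d\alpha}{f'(\rho_\alpha)},\qquad f(\rho_\alpha)=\frac L{\cos\alpha}.\tag{3.6}$$
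By (3.1), $1/f'$ is a symbol of order $0$ in the variable $f$. Hence $\Theta_\lambda$ is a symbol of order $1$, and it is continuous in $\lambda$ for fixed $L$.

If $\lambda>0$, then $f'\to1$, so $\mathcal A_\lambda=\{0\}$. If $V_1=-\gamma r^{-\mu}$, then $f'$ and $\lambda^{1/\mu-1/2}f$ are increasing functions of $\lambda r^\mu$. In that case, for large $L$,
$$\Theta_\lambda'(L)=-\mathcal D(\lambda^{1/\mu-1/2}L),\tag{3.7}$$
where $\mathcal D$ is continuous on $[0,\infty[$ and decreases strictly from $\frac{\mu\pi}{2-\mu}$ to $0$.

### 3.4. Outgoing orbits

Let $\mathrm{Sym}^m=S^m_{1,0}(T^*\mathbb S)$. The Hamilton field of a real symbol in $\mathrm{Sym}^1$ is bounded, with all derivatives, in the metric $d\omega^2+\langle\eta\rangle^{-2}d\eta^2$. So the flow of a bounded time-dependent family, over a bounded time interval, changes $\langle\eta\rangle$ by a bounded factor and preserves every $\mathrm{Sym}^m$. The substitution $s=\rho^{-\delta}$ extends this to families on $[\rho_0,\infty[$ that are $O(\rho^{-1-\delta})$ in $\mathrm{Sym}^1$, with $\rho=\infty$ allowed as an endpoint.

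A *tangential symbol of order $m$* is a function $c(\rho,\omega,\eta)$ supported in $|\zeta|\le C$ with $(\rho\partial_\rho)^k\partial_\omega^\alpha\partial_\zeta^\beta c=O(\rho^m)$. On its support $\langle\eta\rangle\le C\rho$. Hence, for all $j\ge0$,
$$\begin{aligned}&c(\rho)=O(\rho^{m+j})\ \text{ in }\mathrm{Sym}^{-j},\\&c(\rho)=O(\rho^{m-1+j})\ \text{ in }\mathrm{Sym}^{1-j}\quad\text{if }c|_{\eta=0}\in\mathcal O^{m-1}.\end{aligned}\tag{3.8}$$

Let $\sigma_+(\rho,\omega,\eta)=(1-tq-|\zeta|^2)^{1/2}$. Take an even $\chi\in C_c^\infty(]-0.7,0.7[)$ equal to $1$ on $[-0.6,0.6]$, and put
$$a=\chi(|\zeta|)\big(\sigma_+(\rho,\omega,\eta+d_\omega\phi)-\phi'\big),\qquad a_0(\rho,L)=\chi(L/f)\big(\sqrt{1-L^2/f^2}-1\big).$$
The difference $a_1=a-a_0(\rho,|\eta|)$ is tangential of order $-\nu$, and $a_1|_{\eta=0}\in\mathcal O^{-1-\nu}$ by (3.5). Thus $a_1=O(\rho^{-1-\nu})$ in $\mathrm{Sym}^1$.

Moreover $\partial_L^ka_0=O(\rho^{-2}\langle L\rangle^{2-k})$, and $L\le C\rho$ on the support of $a_0$. So
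$$\vartheta_\rho(L)=\int_\rho^\infty a_0(\rho',L)\,d\rho'$$
is a symbol of order $1$, uniformly in $\rho$.

It follows that the Hamilton flow $\Phi_\rho$ of $-a$ from time $\infty$ to time $\rho$ exists. Indeed $\Phi_\rho=\Phi^0_\rho\circ\Phi^1_\rho$, where $\Phi^0_\rho$ is the time-one flow of $\vartheta_\rho(|\eta|)$ and $\Phi^1_\rho$ is the flow of $-a_1\circ\Phi_\rho^0$. Fix $C_0\ge1$ such that every $\Phi_\rho\Phi_{\rho'}^{-1}$ changes $\langle\eta\rangle$ by a factor at most $C_0$, and put
$$c_1=1/(36C_0).$$

Let $|\eta|$ be large and write $\Phi_\rho(\omega,\eta)=(\omega_\rho,\eta_\rho)$. There is a largest $\rho_1$ with $|\eta_{\rho_1}|=f(\rho_1)/2$, and $\rho_1\asymp|\eta|$. For $\rho\ge\rho_1$, the points over $(\rho,\omega_\rho)$ with angular momentum $\eta_\rho+d_\omega\phi$ and $\sigma=\sigma_+$ form an orbit of $p$ in $\{p=0\}$. This is the orbit used in (1.2).

Follow it backwards from $\rho_1$. By (3.3), $\sigma$ decreases to $0$ while $\rho\asymp\rho_1$, and $|\zeta|>\frac13$ on this piece. Note also that
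$$|\eta_\rho|>3c_1f(\rho)\quad\text{for }\rho\le\rho_1.\tag{3.9}$$
The existence of the limit (1.2) and its symbol estimates are proved in Section 6.

## 4. Fourier integral operators

### 4.1. Pseudodifferential calculus

We use Egorov's theorem in the following form.

**Lemma 4.1.** *Let $A(s)$ be a continuous family of symmetric operators on a bounded interval, bounded in $\Psi^1$. Let $W$ be the propagator of $\partial_sW=-iAW$ between two times, and let $\Phi$ be the flow of the principal symbol. Then $W$ is unitary and bounded on every $H^n$.*

*If $Q\in\Psi^m$ has principal symbol $\mathsf q$, then $W^*QW\in\Psi^m$ has principal symbol $\mathsf q\circ\Phi$. Modulo $\Psi^{-\infty}$, its full symbol is supported in the preimage under $\Phi$ of the support of the full symbol of $Q$. All of this is uniform for bounded families of $A$ and $Q$.*

See [Ta, Ch. VIII] and [Ku, Ch. 10]. Homogeneity of the symbols is not needed. One solves the Heisenberg equation by successive transport equations along $\Phi$, which preserves the symbol classes by Subsection 3.4, and removes the smoothing error by Duhamel's formula. We also use that $\vartheta(\Lambda)\in\Psi^m$, with principal symbol $\vartheta(|\eta|)$, whenever $\vartheta$ is a symbol of order $m$ [Ta, Ch. XII].

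We need two classes of operators on $M$.

- $\mathcal T^m$ consists of the Weyl quantizations on $\mathbb S$ of tangential symbols of order $m$, with $\rho$ as a parameter.
- $\mathcal C^m$ consists of the Weyl quantizations on $M$ of symbols $c$ supported in $|\sigma|+|\zeta|\le C$ with $(\rho\partial_\rho)^k\partial_\omega^\alpha\partial_{\sigma,\zeta}^\beta c=O(\rho^m)$. The kernels are cut off near $\rho=\rho_0$ in both variables.

In both classes we allow smooth remainders that decrease rapidly in $\rho$. On $\rho\asymp1/h$ this is the semiclassical calculus [Zw]; see also [Me].

The *microsupport* of $C\in\mathcal C^m$ is a closed set in the half-plane of $(\sigma,|\zeta|)$. Its complement consists of the points near which the symbol is uniformly $O(\rho^{-\infty})$. Two operators are *equal near* a set if the microsupport of their difference misses that set. Put
$$\Sigma=\{\sigma^2+|\zeta|^2=1\},\qquad\Sigma_\pm=(\pm1,0),\qquad D=-i\partial_\rho.$$
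We use the following standard facts.

**(C1)** The usual rules for products, parametrices and the sharp Gårding inequality hold, each step gaining $\rho^{-1}$. The union of the $\mathcal C^m$ is stable under multiplication by $P$, $D$ and elements of $\mathcal T^k$. Weyl symbols are invariantly defined modulo order $m-2$.

**(C2)** For even $\chi\in C_c^\infty(\mathbb R)$ we have $\chi(\Lambda/f)\in\mathcal T^0$. Its Weyl symbol is $\chi(|\zeta|)$ modulo order $-2$. Modulo order $-\infty$, it is supported in the support of $\chi(|\zeta|)$.

**(C3)** Conjugation by $e^{i\phi}$ preserves these classes and translates principal symbols by $d\phi$. If $C\in\mathcal C^m$ has symbol $c$ and $v\in\mathcal O^k$, then
$$e^{-i\phi}Ce^{i\phi}v-c(d\phi)v\in\mathcal O^{m+k-1}.$$
If $C$ equals $0$ or $I$ near $\Sigma_+$, it acts as such on $e^{i\phi}v$, modulo $\mathcal O^{-\infty}$.

**(C4)** If the microsupport of $C\in\mathcal C^m$ misses $\Sigma$, then $C\in\mathcal C^m(P-i\varepsilon)+\mathcal C^{-\infty}$, uniformly in $\varepsilon\in[0,1]$.

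**(C5)** Fix $X_0=\bar X_0\in\mathcal C^0$ equal to $I$ near $\Sigma$. If $\rho^{-k}u\in L^2$, $u(\rho_0)=0$ and $Pu\in\mathcal O^{-\infty}$, then $(I-X_0)u\in\mathcal O^{-\infty}$ by elliptic regularity. Each of its seminorms is bounded by a seminorm of $Pu$ plus $C_k\|\rho^{-k}u\|$.

### 4.2. Constructions in the outgoing region

Let
$$\Omega=\{|\sigma-1|<\tfrac12,\ |\zeta|<\tfrac12\},\qquad\Omega'=\{|\sigma-1|<\tfrac14,\ |\zeta|<\tfrac14\}.$$
Let $X\in\mathcal C^0$ quantize a function of $(\sigma,|\zeta|)$ that is supported in $\Omega$ and equals $1$ on $\Omega'$.

**Lemma 4.2.** *There are symmetric operators $N\in\mathcal C^0$ and*
$$A=a_0(\rho,\Lambda)+\operatorname{Op}(a_1)+A_2,\qquad A_2\in\mathcal T^{-2},$$
*such that, with $D_+=e^{i\phi}(D-A)e^{-i\phi}$,*
$$P=2ND_+N\quad\text{near }\overline\Omega.\tag{4.1}$$
*There the principal symbol of $N$ is $((\sigma+\sigma_+)/2)^{1/2}$. Moreover,*
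$$D_+NX=C_1P+C_2,\tag{4.2}$$
*where $C_1,C_2\in\mathcal C^0$ and $C_2$ is microsupported in $\frac15\le|\zeta|\le\frac12$.*

*Proof.* Conjugate by $e^{i\phi}$ and work in a slightly larger rectangle. Modulo order $-2$, the Weyl symbol of $e^{-i\phi}Pe^{i\phi}$ is $2n^2(\sigma-a)$, where $n$ is the translate of the stated principal symbol.

In a symmetric product the first order terms of the Weyl calculus cancel. Together with (C2), this gives (4.1) up to a symmetric error of order $-2$.

Suppose the error has real principal symbol $e$ of order $-j$. Taylor's formula at $\sigma=a$ gives
$$e=-2n^2a_{(j)}+4n\,n_{(j)}(\sigma-a),$$
with $a_{(j)}$ tangential, and with $a_{(j)},n_{(j)}$ real of order $-j$. Adding these to the symbols of $A$ and $N$ lowers the order of the error. Asymptotic summation proves (4.1).

Let $N'\in\mathcal C^0$ be a parametrix of $N$ near $\overline\Omega$. Modulo $\mathcal C^{-\infty}$,
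$$D_+NX=\tfrac12N'XP+\tfrac12N'[P,X].$$
The last term is microsupported in $\Omega\setminus\Omega'$. Its part in $|\zeta|<\frac14$ misses $\Sigma$, so (C4) gives (4.2). ∎

**Lemma 4.3.** *The equation $DU=AU$ has a unitary solution $U(\rho)$ that tends strongly to $I$ as $\rho\to\infty$, and the following holds.*

*(i) The conclusions of Lemma 4.1 hold for $U(\rho)$ and $U(\rho)^*$, with the maps $\Phi_\rho$ and $\Phi_\rho^{-1}$, uniformly in $\rho$.*

*(ii) For $\tau\in C^\infty(\mathbb S)$, the function $J\tau=N'e^{i\phi}U\tau$ satisfies $e^{-i\phi}J\tau-\tau\in\mathcal O^{-\delta}$ and $PJ\tau\in\mathcal O^{-\infty}$. The seminorms are bounded by Sobolev norms of $\tau$.*

*(iii) Let $\chi_1,\chi_2\in C_c^\infty(\mathbb R)$ be even and supported in $|s|\le3c_1$ and $|s|\ge\frac16$, respectively. Then for $\rho'\ge\rho$,*
$$\big\|\chi_1(\Lambda/f(\rho))\,U(\rho)U(\rho')^*\,\chi_2(\Lambda/f(\rho'))\big\|=O(\rho'^{-\infty}).$$

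*Proof.* Write $U=U_0U_1$ with $U_0=e^{-i\vartheta_\rho(\Lambda)}$. Lemma 4.1 applies to $U_0$ uniformly in $\rho$. The equation for $U_1$ is
$$DU_1=U_0^*\big(\operatorname{Op}(a_1)+A_2\big)U_0\,U_1.$$
By (3.8), this generator is $O(\rho^{-1-\delta})$ in $\Psi^1$. Its principal symbol is $a_1\circ\Phi^0_\rho$, up to a term that is $O(\rho^{-1-\delta})$ in $\mathrm{Sym}^0$. Lemma 4.1 with $s=\rho^{-\delta}$ now gives existence and (i).

Next, $\partial_\rho^kA=O(\rho^{-1-\delta-k})$ in $\Psi^2$. Hence $U\tau-\tau\in\mathcal O^{-\delta}$, and (ii) follows from (C3) and (4.1).

For (iii), note that $\rho'^k\chi_2(\Lambda/f(\rho'))$ is bounded in $\Psi^k$. Conjugate it by $U(\rho)U(\rho')^*$. Modulo a bounded family in $\Psi^{-\infty}$, the result has its symbol supported in $\langle\eta\rangle\ge f(\rho')/(6C_0)$. For large $\rho'$ this set misses $|\eta|\le3c_1f(\rho)$. So the norm in (iii) is $O(\rho'^{-k})$ for every $k$. ∎

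## 5. Boundary values of the resolvent

We now consider $P=P_t$ on $M$, with the Dirichlet condition at $\rho_0$. We include the resolvent estimates because they are needed uniformly in $t$ as well as in $\lambda$. Step I below is the energy method of [CV, Da], and Step II is a commutator estimate of the kind used in [Me, FS].

### 5.1. Outgoing solutions

**Proposition 5.1.** *For $F\in\mathcal O^{-\infty}$, the problem $Pu=F$, $u(\rho_0)=0$ has a solution $u=J\beta+u_0$ with $\beta\in C^\infty(\mathbb S)$ and $u_0\in\mathcal O^{-\infty}$. Each seminorm of $u_0$ is bounded by a seminorm of $F$. For every $n$ there is $k$ such that*
$$\|\beta\|_{H^n}\le C\|\rho^kF\|.\tag{5.1}$$

*Proof.* For $0<\varepsilon\le1$ let $u=(P-i\varepsilon)^{-1}F$. Commuting with powers of $\rho$ and using elliptic regularity shows that $u\in\mathcal O^{-\infty}$. The constants below do not depend on $\varepsilon$.

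**Step I.** Write $P=-\partial_\rho^2-Q$ and $\kappa=1-\rho^{-\delta/2}$. For $\rho_0$ large, (3.1) gives
$$(\kappa Q)'=\kappa'(1-tq-w)-\kappa(tq+w)'+\Big(\frac{2\kappa f'}f-\kappa'\Big)f^{-2}\Lambda^2\ge\frac{\kappa'}2.$$
Let $\mathcal E(\rho)=\|u'\|_{\mathbb S}^2+\langle u,Qu\rangle_{\mathbb S}$. Then $\mathcal E(\rho_0)\ge0$ and
$$(\kappa\mathcal E)'=\kappa'\|u'\|_{\mathbb S}^2+\langle u,(\kappa Q)'u\rangle_{\mathbb S}-2\kappa\operatorname{Re}\langle F+i\varepsilon u,u'\rangle_{\mathbb S}.$$
Integrating, and using $\kappa'\ge c\rho^{-3/2}$, we get
$$\|\rho^{-3/4}u\|^2+\|\rho^{-3/4}u'\|^2\le C\|\rho^{3/4}F\|\,\|\rho^{-3/4}u'\|+C\varepsilon\|u\|\,\|u'\|.$$
The imaginary and real parts of $\langle u,F\rangle$ give $\varepsilon\|u\|^2\le|\langle u,F\rangle|$ and $\|u'\|^2\le2\|u\|^2+|\langle u,F\rangle|$. So the last term above is at most $C|\langle u,F\rangle|$. It follows that
$$\|\rho^{-3/4}u\|\le C\|\rho^{3/4}F\|.\tag{5.2}$$

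**Step II.** We claim that for $n=-\frac34,-\frac14,\frac14,\dots$ and every $E\in\mathcal C^0$ whose microsupport misses $\Sigma_+$,
$$\|\rho^nEu\|\le C\|\rho^{n+2}F\|.\tag{5.3}$$
The first case follows from (5.2). For $n>-\frac12$, let $\Gamma$ quantize
$$\mathsf c=\rho^{n+1/2}e^{-K\sigma}\chi(\sigma)\,\chi_0(\sigma^2+|\zeta|^2-1).$$
Here $\chi$ is non-increasing, equals $1$ for $\sigma\le\sigma'$ and vanishes for $\sigma\ge\sigma''$, where $0<\sigma'<\sigma''<1$. The function $\chi_0$ equals $1$ near $0$ and has small support.

On $\operatorname{supp}\mathsf c$, either $\sigma\le-\frac12$ or $|\zeta|$ is bounded below. So for $K$ large, (3.3) gives $H_p\mathsf c^2\le-c\rho^{-1}\mathsf c^2$, up to terms supported away from $\Sigma$ or in a bounded range of $\rho$. On the other hand,
$$\langle u,i[P,\Gamma^*\Gamma]u\rangle=2\operatorname{Im}\langle\Gamma u,\Gamma F\rangle+2\varepsilon\|\Gamma u\|^2.$$
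The sharp Gårding inequality, (C4) and (5.2) therefore yield
$$\|\rho^{-1/2}\Gamma u\|\le C\|\rho^{n+2}F\|+C\|\rho^{n-1/2}\tilde Eu\|,$$
where the microsupport of $\tilde E\in\mathcal C^0$ misses $\Sigma_+$. The last term is controlled by the induction hypothesis. Since $\sigma'<1$ is arbitrary, (C4) gives (5.3).

**Step III.** Let $u$ now be a weak limit point as $\varepsilon\to0$. It solves the boundary value problem and satisfies (5.2) and (5.3). By (C5), $(I-X)u\in\mathcal O^{-\infty}$.

By (4.2), the function $v=e^{-i\phi}NXu$ solves
$$(D-A)v=F_1:=e^{-i\phi}(C_1F+C_2u).$$
Operators in $\mathcal C^0$ are locally smoothing. So by (5.3), every seminorm of $F_1$ in $\mathcal O^{-\infty}$ is bounded by some $\|\rho^kF\|$. With $\beta=i\int_{\rho_0}^\infty U^*F_1\,d\rho$ we have
$$v(\rho)=U(\rho)\beta-i\int_\rho^\infty U(\rho)U(\rho')^*F_1(\rho')\,d\rho'.\tag{5.4}$$
Thus (5.1) holds and $v-U\beta\in\mathcal O^{-\infty}$. Applying $N'e^{i\phi}$ gives $u-J\beta\in\mathcal O^{-\infty}$. ∎

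### 5.2. Generalized eigenfunctions

A *wave* with *data* $\tau^\pm\in C^\infty(\mathbb S)$ is a function
$$u=u_++u_-,\qquad u_\pm=e^{\pm i\phi}v_\pm,\qquad v_\pm-\tau^\pm\in\mathcal O^{-\delta},\qquad v_\pm(\rho_0)=0.$$
Put $P_t^\pm=e^{\mp i\phi_t}P_te^{\pm i\phi_t}$. For fixed $v\in C^\infty(\mathbb S)+\mathcal O^{-\delta}$, (3.4) and (3.5) show that
$$P_t^\pm v\ \text{ is a polynomial in }t\text{ with coefficients in }\mathcal O^{-1-\delta}.\tag{5.5}$$
For two waves, Green's formula gives
$$\langle\tilde u,Pu\rangle-\langle P\tilde u,u\rangle=-2i\big(\langle\tilde\tau^+,\tau^+\rangle-\langle\tilde\tau^-,\tau^-\rangle\big).\tag{5.6}$$

**Proposition 5.2.** *Prescribe either one of the data $\tau^\pm\in C^\infty(\mathbb S)$. Then there is a unique wave with that datum and $Pu=0$. It can be split so that $Pu_\pm\in\mathcal O^{-\infty}$, and so that the seminorms of $\tau^\pm$ and $v_\pm-\tau^\pm$ are bounded by Sobolev norms of the prescribed datum.*

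*The map $\mathsf S_t:\tau^-\mapsto\tau^+$ extends to a unitary operator. For every $n$ there is $k$ such that*
$$\|\rho^{-k}u\|\le C\min\big(\|\tau^+\|_{H^{-n}},\|\tau^-\|_{H^{-n}}\big).\tag{5.7}$$

*Proof.* Given $\tau^-$, take $u_-=\bar J\tau^-$. Let $u_+$ be the solution of $Pu_+=-Pu_-$ from Proposition 5.1. Complex conjugation handles a prescribed $\tau^+$.

Now let $u$ be any wave with $Pu=0$. Apply (5.6) to $u$ and the solution in Proposition 5.1. This gives $\langle F,u\rangle=2i\langle\beta,\tau^+\rangle$ for all $F\in\mathcal O^{-\infty}$. Then (5.1) and complex conjugation prove (5.7), and hence uniqueness.

By (5.6), $\mathsf S_t$ is isometric. It maps $C^\infty(\mathbb S)$ onto itself, so it extends to a unitary operator. ∎

## 6. Scattering matrices: dependence on the coupling constant

**Proposition 6.1.** *The limit (1.2) exists. It defines $b_t\in\mathrm{Sym}^{1-\nu}$, which is pointwise continuous in $(t,\lambda)$. There are symmetric operators $B_t\in\operatorname{Op}(b_t)+\Psi^{-\nu}$, weakly continuous in $t$, such that*
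$$\dot{\mathsf S}_t=-i\big(B_t\mathsf S_t+\mathsf S_t\bar B_t\big)+\mathsf K_t,\qquad\mathsf K_t\in\Psi^{-\infty}.\tag{6.1}$$
*The derivative is taken in the sense of forms on $C^\infty(\mathbb S)$.*

*Proof.* Fix $\tau,\tilde\tau\in C^\infty(\mathbb S)$. Let $u$ and $\tilde u=\tilde u_t$ be the solutions from Proposition 5.2 with incoming datum $\tau$ and outgoing datum $\tilde\tau$, respectively.

We write $\simeq$ for equality up to a term bounded by $C_k\|\rho^{-k}\tilde u\|\,\|\rho^{-k}u\|$ for every $k$. By (5.7), a sesquilinear form with such bounds belongs to an operator in $\Psi^{-\infty}$.

**Step I. A formula for the derivative.** Keep the amplitudes of $u$ fixed and change its phase:
$$u^{(s)}=e^{i\phi_s}v_++e^{-i\phi_s}v_-.$$
This is a wave for the parameter $s$, with data $\tau^-=\tau$ and $\tau^+=\mathsf S_t\tau$. By (5.6),
$$2i\langle\tilde\tau,(\mathsf S_s-\mathsf S_t)\tau\rangle=\langle\tilde u_s,P_su^{(s)}\rangle.$$
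Since $P_tu=0$,
$$P_su^{(s)}=\sum_\pm e^{\pm i\phi_s}(P_s^\pm-P_t^\pm)v_\pm+\sum_\pm\big(e^{\pm i\phi_s}-e^{\pm i\phi_t}\big)P_t^\pm v_\pm.$$
This is $O(|s-t|\rho^{-1-\delta})$, by (5.5) and because $P_t^\pm v_\pm\in\mathcal O^{-\infty}$.

The functions $\tilde u_s$ are uniformly bounded. By the bounds in Proposition 5.2, each local limit point as $s\to t$ is a wave in the kernel of $P_t$ with outgoing datum $\tilde\tau$. By uniqueness it equals $\tilde u$. Dominated convergence now gives
$$2i\langle\tilde\tau,\dot{\mathsf S}_t\tau\rangle=\big\langle\tilde u,\ qu+iP\big(\dot\phi(u_+-u_-)\big)\big\rangle.$$

Put $Z=\dot\phi(X-\bar X)\in\mathcal C^{1-\nu}$. By (C3), $Zu-\dot\phi(u_+-u_-)$ lies in $\mathcal O^{-\infty}$. It vanishes at $\rho_0$, so by (5.6) it does not contribute. Using also (C5), we obtain
$$2i\langle\tilde\tau,\dot{\mathsf S}_t\tau\rangle\simeq\langle\tilde u,Yu\rangle,\qquad Y=qX_0+i[P,Z]\in\mathcal C^{-\nu},\qquad\bar Y=Y.\tag{6.2}$$

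**Step II. Removing the region around the turning point.** Choose $0<\sigma_1<\sigma_2<1$ such that $|\zeta|<c_1$ on $\Sigma\cap\{\sigma\ge\sigma_1\}$. Consider the region $\{|p|<c,\ |\sigma|<\sigma_2\}$, with $c$ small and $\rho$ large.

In the variables $(\ln\rho,\omega,\sigma,\zeta)$, the field $\rho H_p$ is bounded there with all derivatives. It preserves $p$, and $\rho H_p\sigma$ has a positive lower bound by (3.3). So for a symbol $y$ of order $m$, the problem
$$H_p\mathsf g=-y,\qquad\mathsf g|_{\sigma=0}=0$$
has a unique solution in this region, and it has order $m+1$.

Solve such equations successively, starting with the principal symbol of $Y$. Then sum asymptotically and cut off. We obtain $G\in\mathcal C^{1-\nu}$, microsupported away from $\Sigma_\pm$, with
$$Y+i[P,G]=0\quad\text{near }\Sigma\cap\{|\sigma|\le\sigma_1\}.$$
Replacing $G$ by $(G-\bar G)/2$, we may assume $\bar G=-G$. Since $Gu\in\mathcal O^{-\infty}$, (5.6) gives $\langle\tilde u,[P,G]u\rangle=0$.

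Let $X'\in\mathcal C^0$ quantize a cut-off that is supported in $\Omega'\cap\{|\zeta|<c_1\}$ and equals $1$ near $\Sigma\cap\{\sigma\ge\sigma_1\}$. Put
$$Y_+=X'(Y+i[P,G]).$$
The microsupport of $Y+i[P,G]-Y_+-\bar Y_+$ misses $\Sigma$. By (C4) and (6.2),
$$2i\langle\tilde\tau,\dot{\mathsf S}_t\tau\rangle\simeq\langle\tilde u,Y_+u\rangle+\langle\tilde u,\bar Y_+u\rangle.\tag{6.3}$$

Let $\mathsf z$ be the principal symbol of $Z+G$. On $\{p=0,\ \sigma\ge0\}$, for large $\rho$, the principal symbol of $Y_+$ is
$$y_+=q+H_p\mathsf z,\qquad\text{where }\ \mathsf z|_{\sigma=0}=0\ \text{ and }\ \mathsf z=\dot\phi\text{ near }\Sigma_+.\tag{6.4}$$

**Step III. Reduction to the sphere.** Let $Y_1=\frac12N'^*Y_+N'$. Then $Y_+=2X^*NY_1NX$ modulo $\mathcal C^{-\infty}$. Repeated use of Taylor's formula in $\sigma$, as in Lemma 4.2, gives
$$Y_1=e^{i\phi}Te^{-i\phi}+ED_+\quad\text{near }\overline\Omega.$$
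Here $T\in\mathcal T^{-\nu}$ and $E\in\mathcal C^{-\nu}$ are microsupported in $|\zeta|\le c_1$.

The principal symbol $y_T(\rho,\omega,\eta)$ of $T$ is the value of $y_+/(2\sigma)$ at the point of $\{p=0,\ \sigma>0\}$ over $(\rho,\omega)$ with angular momentum $\eta+d_\omega\phi$. By (3.5) and (6.4),
$$y_T|_{\eta=0}\in\mathcal O^{-1-\nu}.\tag{6.5}$$
In particular $T(\rho)=O(\rho^{-1-\nu})$ in $\Psi^1$, so the integrals below converge.

Take $\chi_1$ as in Lemma 4.3(iii) and equal to $1$ on $[0,2c_1]$. Abbreviate $\chi_1(\Lambda/f)$ to $\chi_1$. Then $T-\chi_1T\chi_1\in\mathcal T^{-\infty}$.

By (4.2), $ED_+NXu=EC_2u$, and $EC_2\in\mathcal C^{-\infty}$. With $v=e^{-i\phi}NXu$ and $\tilde v=e^{-i\phi}NX\tilde u$, it follows that
$$\langle\tilde u,Y_+u\rangle\simeq2\int_{\rho_0}^\infty\langle\chi_1\tilde v,T\chi_1v\rangle_{\mathbb S}\,d\rho.$$

By (C3), $v(\rho)$ tends to the outgoing datum $\tau^+$ of $u$. Hence (5.4) holds with $\beta=\tau^+$ and $F_1=e^{-i\phi}C_2u$. Choose $\chi_2=1$ near $[\frac15,\frac12]$. Then $(I-\chi_2(\Lambda/f))e^{-i\phi}C_2$ has a rapidly decreasing smooth kernel. Lemma 4.3(iii) therefore gives
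$$\|\rho^j\chi_1(v-U\tau^+)\|\le C_{j,k}\|\rho^{-k}u\|\qquad\text{for all }j,k.$$
The same holds for $\tilde v$. Thus
$$\langle\tilde u,Y_+u\rangle\simeq2\langle\tilde\tau^+,B\tau^+\rangle,\qquad B=\int_{\rho_0}^\infty U^*\chi_1T\chi_1U\,d\rho.\tag{6.6}$$

Here $\tilde\tau^+=\tilde\tau$ and $\tau^+=\mathsf S_t\tau$. The complex conjugates of $\tilde u$ and $u$ are solutions with outgoing data $\overline{\mathsf S_t^*\tilde\tau}$ and $\bar\tau$. Applying (6.6) to them gives
$$\langle\tilde u,\bar Y_+u\rangle\simeq2\langle\tilde\tau,\mathsf S_t\bar B\tau\rangle.$$
Together with (6.3), this proves (6.1) for this $B$.

**Step IV. The symbol of $B$.** By (3.8), (6.5) and Lemma 4.3(i), for $j=0$ and $j=3$,
$$y_T\circ\Phi_\rho=O(\rho^{-1-\nu+j})\quad\text{in }\mathrm{Sym}^{1-j},$$
$$U^*\chi_1T\chi_1U-\operatorname{Op}(y_T\circ\Phi_\rho)=O(\rho^{-1-\nu+j})\quad\text{in }\Psi^{-j}.$$
Integrate the symbols in $\rho$, using $j=3$ where $\rho\le\langle\eta\rangle$ and $j=0$ where $\rho\ge\langle\eta\rangle$. Both ranges produce a factor $\langle\eta\rangle^{-\nu}$. Hence
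$$b:=\int_{\rho_0}^\infty y_T\circ\Phi_\rho\,d\rho\in\mathrm{Sym}^{1-\nu},\qquad B-\operatorname{Op}(b)\in\Psi^{-\nu}.$$
By dominated convergence, $b$ is pointwise continuous and $B$ is weakly continuous in the parameters.

Let $|\eta|$ be large. By (3.9), only $\rho\ge\rho_1$ contributes to $b(\omega,\eta)$. There $\Phi_\rho$ describes the orbit of Subsection 3.4, and $d\rho=2\sigma\,ds$ in the time $s$ of $H_p$. Between the turning point and $\rho_1$ we have $|\zeta|>\frac13$, so $y_+=0$ on that piece. By (6.4),
$$b(\omega,\eta)=\int_0^\infty y_+\,ds=\lim_{s\to\infty}\Big(\int_0^sq\,ds'+\dot\phi(x(s))\Big).$$
This is (1.2).

**Step V. Symmetry.** The map $s\mapsto\mathsf S_s\tau$ is bounded in $C^\infty$ and differentiable in $\mathcal D'$. Hence it is continuous in $C^\infty$, and we may differentiate $\mathsf S^*\mathsf S=I$. This gives
$$\dot{\mathsf S}=-\mathsf S\dot{\mathsf S}^*\mathsf S=-i\big(B^*\mathsf S+\mathsf S\bar B^*\big)-\mathsf S\mathsf K^*\mathsf S.$$
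The last term is in $\Psi^{-\infty}$, because $\mathsf S$ and $\mathsf S^*$ are equicontinuous on $C^\infty(\mathbb S)$. Averaging the two equations replaces $B$ by $(B+B^*)/2$. Since $b$ is real, this changes $B$ only by an element of $\Psi^{-\nu}$. ∎

**Corollary 6.2.** *Let $\dot{\mathcal V}_t=-iB_t\mathcal V_t$ and $\mathcal V_0=I$. Then $\mathsf S_1-\mathcal V_1\mathsf S_0\mathcal V_1^T\in\Psi^{-\infty}$.*

*Proof.* The operators $\mathsf S_t$ are unitary and weakly continuous, hence strongly continuous. So the product rule applies on $C^\infty(\mathbb S)$, and (6.1) gives
$$\partial_t\big(\mathcal V_t^*\mathsf S_t\bar{\mathcal V}_t\big)=\mathcal V_t^*\mathsf K_t\bar{\mathcal V}_t.$$
The right side is bounded in $\Psi^{-\infty}$. Apply the mean value inequality to matrix elements, and use $\bar{\mathcal V}_1^{-1}=\mathcal V_1^T$. ∎

## 7. One-dimensional WKB-analysis

**Proposition 7.1.** *There is a real symbol $\theta$ of order $-1$ such that*
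$$\mathsf S_0+i\,e^{i(\Theta(\Lambda)-\pi\Lambda+\theta(\Lambda))}\in\Psi^{-\infty}.$$

*Proof.* By uniqueness, $\mathsf S_0$ commutes with $O(d)$. So it acts as a scalar $\mathsf s_L$ on each eigenspace $\{\Lambda=L\}$. We compute $\mathsf s_L$ for large $L$ by the Airy expansion of [Ol, Ch. 11].

**Step I. Change of variable.** Put $h=1/L$ and $s=h\rho$. On $\{f\ge L/2\}$ define a smooth increasing function $z(s)$, vanishing where $f=L$, by
$$z\,z_s^2=1-L^2/f^2.$$
By (3.1) the turning point is uniformly simple. The function $z$ is a symbol of order $\frac23$ in $s$, with $z_s\asymp s^{-1/3}$. Its range contains $[-z_0,\infty[$ for a fixed $z_0>0$.

For $u=z_s^{-1/2}y(z)$, with primes now denoting $\partial_z$,
$$P_0u=-h^2z_s^{3/2}\big(y''+h^{-2}zy-my\big),\qquad m=h^{-2}z_s^{-2}w-z_s^{-3/2}\partial_s^2z_s^{-1/2}.$$
Here $m$ is a symbol of order $-2$ in $z$. All these symbol estimates persist after applying powers of $L\partial_L$, because those of $f(Ls)/L$ and $L^2w(Ls)$ do.

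**Step II. An approximate solution.** Let $\mathsf A(z)=\operatorname{Ai}(-h^{-2/3}z)$ and $y=\alpha\mathsf A+h^2\beta\mathsf A'$. Then
$$y''+h^{-2}zy-my=(\alpha''-m\alpha-\beta-2z\beta')\,\mathsf A+\big(2\alpha'+h^2(\beta''-m\beta)\big)\,\mathsf A'.$$
Take $\alpha=\sum_{j\le n}h^{2j}\alpha_j$ and $\beta=\sum_{j\le n}h^{2j}\beta_j$, where $\alpha_0=1$ and
$$\beta_j(z)=\int_0^1(\alpha_j''-m\alpha_j)(zx^2)\,dx,\qquad\alpha_{j+1}(z)=\frac12\int_z^\infty(\beta_j''-m\beta_j)\,dz'.$$
The expression above then reduces to $h^{2n+2}(\beta_n''-m\beta_n)\mathsf A'$.

By induction, $\beta_j$ has order $-\frac12$ and $\alpha_{j+1}$ has order $-\frac32$. Moreover,
$$z^{1/2}\beta_j\to\ell_j(L):=\int_0^\infty(\alpha_j''-m\alpha_j)(x^2)\,dx\qquad(z\to\infty),$$
and $\ell_j$ is a real symbol of order $0$ in $L$.

Cut $y$ off in $-z_0<z<-z_0/2$, where it is exponentially small, and put $u=\sqrt\pi\,h^{-1/6}z_s^{-1/2}y$. The Airy bounds give
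$$\int|P_0u|\,d\rho=O(L^{-2n-2}).$$
Let $\ell=\sum_{j\le n}h^{2j}\ell_j$. By the Airy asymptotics, as $\rho\to\infty$,
$$u=(1+h^2\ell^2)^{1/2}\sin\Big(\rho+\tfrac12\big(\Theta(L)-\pi L\big)+\tfrac\pi4+\arctan(h\ell)\Big)+o(1).$$
The corresponding formula holds for $\partial_\rho u$.

**Step III. Comparison.** Multiply $u$ by a normalized spherical harmonic with $\Lambda=L$. Pair the product with the exact solution that has this harmonic as its outgoing datum. Green's formula (5.6) applies to this pair. By Proposition 5.2, the exact solution is bounded by $CL^k$ for a fixed $k$. We obtain
$$\mathsf s_L=-i\,e^{i(\Theta(L)-\pi L+2\arctan(h\ell))}+O(L^{k-2n-2}).$$
Now take an asymptotic sum $\ell\sim\sum_jL^{-2j}\ell_j$ and put $\theta=2\arctan(\ell/L)$. The error becomes $O(L^{-\infty})$, which defines a smoothing operator. ∎

## 8. Proofs of the main results

### 8.1. Proof of Theorem 1.1

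**Step I. Return to $H$.** We show that
$$S(\lambda)-i\,e^{-i\varphi}\,\mathsf S_1\,e^{-i\varphi}e^{i\pi\Lambda}\in\Psi^{-\infty}.\tag{8.1}$$
For $\tilde\tau\in C^\infty(\mathbb S)$, define on $M$
$$\tilde u=e^{i\pi\frac{d-1}4}(2\pi g)^{1/2}r^{\frac{d-1}2}\,W^+(\lambda)\tilde\tau.$$
It solves $P_1\tilde u=0$, with no boundary condition.

The parity operator $\Pi$ satisfies $e^{i\pi(d-1)/2}\Pi=ie^{i\pi\Lambda}$. So Theorem 2.2(d) and Lemma 3.1 give
$$\tilde u=e^{i\phi_1}\tilde\tau^++e^{-i\phi_1}\tilde\tau^-+v,\qquad\tilde\tau^+=e^{i\varphi}\tilde\tau,\qquad\tilde\tau^-=ie^{-i\varphi}e^{i\pi\Lambda}S(\lambda)^*\tilde\tau,$$
where $\int_R^{2R}\|v\|_{\mathbb S}^2\,d\rho=o(R)$. For $\lambda=0$ this uses $g\asymp r^{-\mu/2}$ and $\rho\asymp r^{1-\mu/2}$.

Let $u$ be the solution from Proposition 5.2 with $t=1$ and incoming datum $\tau$. Let $\chi(\rho)$ vanish near $\rho_0$ and equal $1$ for $\rho\ge\rho_0+1$. Let $\chi_R(\rho)=\tilde\chi(\rho/R)$, where $\tilde\chi=1$ on $[0,1]$ and $\tilde\chi=0$ on $[2,\infty[$.

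Let $R\to\infty$ in the identity $\langle\tilde u,P_1(\chi_R\chi u)\rangle=0$. The terms containing $v$ disappear by the Cauchy–Schwarz inequality. Those containing $e^{\pm2i\phi_1}$ disappear after an integration by parts. What remains is
$$\langle\tilde u,[P_1,\chi]u\rangle=-2i\big(\langle\tilde\tau^+,\mathsf S_1\tau\rangle-\langle\tilde\tau^-,\tau\rangle\big)=-2i\big\langle\tilde\tau,\big(e^{-i\varphi}\mathsf S_1+iS(\lambda)e^{-i\pi\Lambda}e^{i\varphi}\big)\tau\big\rangle.$$

The left side involves only a bounded range of $r$, independent of $\lambda\le\lambda_0$. By Theorem 2.2(c), (5.7) and elliptic regularity, it is at most $C_n\|\tilde\tau\|_{H^{-n}}\|\tau\|_{H^{-n}}$ for every $n$. This proves (8.1).

**Step II. Part (i).** Let $B_t$ and $\mathcal V_t$ be as in Section 6. The family $\mathcal V_te^{it\theta(\Lambda)/2}$ is generated by
$$B_{t,\lambda}=B_t-\tfrac12\mathcal V_t\,\theta(\Lambda)\,\mathcal V_t^*.$$
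By Lemma 4.1 the second term is in $\Psi^{-1}$. So $B_{t,\lambda}-\operatorname{Op}(b_{t,\lambda})\in\Psi^{-\delta}$.

Functions of $\Lambda$ are equal to their transposes. Combining (8.1), Corollary 6.2 and Proposition 7.1, we get
$$S(\lambda)-\mathcal U_\lambda\,e^{i\Theta(\Lambda)}\,e^{-i\pi\Lambda}\mathcal U_\lambda^Te^{i\pi\Lambda}\in\Psi^{-\infty}.$$
Finally, $e^{-i\pi\Lambda}\mathcal U_\lambda^Te^{i\pi\Lambda}=\Pi\,\mathcal U_\lambda^T\,\Pi=\mathcal U_\lambda^\sharp$.

**Step III. Part (ii).** By Duhamel's formula, $\mathcal U_\lambda-\mathcal U_{{\rm cl},\lambda}$ is bounded from $H^s$ to $H^{s+\delta}$ for every $s$. The same follows for its transpose, and hence for $K(\lambda)$.

The symbols $b_{t,\lambda}$ are pointwise continuous in the parameters and bounded in $\mathrm{Sym}^{1-\nu}$. So they are continuous in $\mathrm{Sym}^1$. By Duhamel's formula and Lemma 3.1, $\mathcal U_{{\rm cl},\lambda}$ and $\mathcal U_{{\rm cl},\lambda}^\sharp$ are strongly continuous in $\lambda$. So is $e^{i\Theta_\lambda(\Lambda)}$. By Theorem 2.2(a), $K(\lambda)$ is strongly continuous.

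Let $E_n=1_{[0,n]}(\Lambda)$, which has finite rank. Then $K(\lambda)E_n$ is norm continuous, and $\|K(\lambda)(I-E_n)\|\le Cn^{-\delta}$ uniformly in $\lambda$. Hence $K(\lambda)$ is norm continuous. ∎

### 8.2. Proof of Corollary 1.2

For $\nu>1$ the generators have negative order. The terms of the Dyson expansion of $\operatorname{Texp}(B)$ are pseudodifferential, and its remainders are smoothing of arbitrarily high order. So $\operatorname{Texp}(B)-I\in\Psi^{1-\nu}$.

Move the left factor $\operatorname{Texp}(B)$ through $e^{i\Theta_\lambda(\Lambda)}$ using Lemma 4.1. This gives the stated formula, with $Q_\lambda$ bounded in $\Psi^{1-\nu}$. The formula shows that $Q_\lambda$ is strongly continuous, and norm continuity follows as in Step III above. ∎

### 8.3. Location of singularities of the kernel

By Lemma 4.1, Egorov's theorem holds for $S'=\mathcal U_\lambda e^{i\Theta_\lambda(\Lambda)}\mathcal U_\lambda^\sharp$, uniformly in $\lambda$. Let $\Xi_\lambda$ be its canonical map.

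The flows of the outer factors move $\omega$ by $O(|\eta|^{-\delta})$ and $\eta$ by $O(|\eta|^{1-\delta})$. Also $\Theta_\lambda''(L)=O(1/L)$. So for a unit covector $\hat\eta$ at $\omega'$, the base point of $\Xi_\lambda(\omega',L\hat\eta)$ is
$$\omega'\cos\Theta_\lambda'(L)-\hat\eta\sin\Theta_\lambda'(L)+O(L^{-\delta}).\tag{8.2}$$

*Proof of Theorem 1.4.* Let $\chi,\chi'\in C^\infty(\mathbb S)$ be cut-offs with $\chi(\omega)=\chi'(\omega')=1$. By Theorem 1.1(i), $\chi S(\lambda)\chi'$ is smoothing exactly when the pseudodifferential operator $(S'^*\chi S')\chi'$ is.

Suppose that $\omega\cdot\omega'\notin\cos\mathcal A_\lambda$ and that the cut-offs have small supports. By (8.2), the full symbols of the two factors have disjoint supports for large $|\eta|$. So their product is smoothing.

Suppose instead that $\omega\cdot\omega'=\cos\theta$ with $\theta\in\mathcal A_\lambda$. Choose $\hat\eta$ with $\omega=\omega'\cos\theta-\hat\eta\sin\theta$, and $L_j\to\infty$ with $\Theta_\lambda'(L_j)\to\theta$. By (8.2), the principal symbol of the product tends to $1$ along $(\omega',L_j\hat\eta)$. So the product is not smoothing, whatever the cut-offs. ∎

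*Proof of Corollary 1.3.* Fix $\ell>0$ with $0<\mathcal D(0)-\mathcal D(\ell)<2\pi$, and put $L=\ell\lambda^{1/2-1/\mu}$. Then $L\to\infty$ as $\lambda\searrow0$.

Let $\tau_\lambda$ be a normalized Gaussian wave packet of width $L^{-1/2}$ centred at $(\omega',L\hat\eta)$. It tends to $0$ in $H^{-1}$. For a bounded family in $\Psi^0$, the expectation in $\tau_\lambda$ equals the value of the symbol at the centre, up to $o(1)$.

By Theorem 1.1(i), (3.7) and (8.2), the measures $|S(\lambda)\tau_\lambda|^2d\omega$ and $|S(0)\tau_\lambda|^2d\omega$ converge to point masses at two different points. Hence $\|(S(\lambda)-S(0))\tau_\lambda\|\to\sqrt2$. ∎

**Example 8.1.** Let $V=V_1$ be smooth and negative, with
$$V_1=-r^{-1}\exp\Big(\frac3{4\varepsilon}\sin(\varepsilon\ln r)\Big)\qquad(r\ge1).$$
Condition 2.1 holds with $\mu=1$ and $\tilde\epsilon_1=\frac14$. At $\lambda=0$ we have $f'=\frac12+\frac38\cos(\varepsilon\ln r)$, and $\Theta_0'$ is periodic in $\ln L$ for large $L$.

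Evaluate (3.6) at those $L$ for which $\cos(\varepsilon\ln r_L)=\pm1$. By dominated convergence, the two values tend to $-\pi/7$ and $-7\pi$ as $\varepsilon\to0$. So for small $\varepsilon$ the interval $\mathcal A_0$ is longer than $2\pi$. By Theorem 1.4, the kernel of $S(0)$ is then singular at every point of $\mathbb S\times\mathbb S$. For each $\lambda>0$, the kernel of $S(\lambda)$ is singular only on the diagonal.
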